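\documentclass[aps,prd,twocolumn,nofootinbib,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\bm{k}}
\newcommand{\qq}{\bm{q}}
\newcommand{\vv}{\bm{v}}
\newcommand{\ps}{\bm{\psi}}
\newcommand{\om}{\bm{\omega}}
\newcommand{\Ups}{\bm{\Upsilon}}
\newcommand{\kres}{\bm{\kappa}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Resonance crossings at polylogarithmic cost\\
from an entire function of the Koopman generator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Extreme mass-ratio inspirals pass through transient orbital resonances,
where the averaging transformations that make their evolution affordable
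become singular. The most accurate existing remedy switches between two
transformations and leaves a phase error $O(\eps^{4/7})$ in the mass ratio
$\eps$. A recent Koopman-operator construction needs no switch, but it
advances one radial cycle at a time and has no estimate of the phase error.
In this work we construct an entire function of the Koopman generator that
is bounded at a resonance and decays as the inverse detuning away from it.
It gives a convergent expansion of the nonlinear evolution over windows
whose length grows with the distance to resonance. We consider analytic
two-frequency inspirals in which no resonance halts the drift of the
frequency ratio. We prove that, for every $p>0$, the whole trajectory is
obtained with phase error at most $\eps^{p}$ in a number of operations
polynomial in $\ln(1/\eps)$. The bound includes all of the infinitely many
resonances and holds for all initial phases. An isolated resonance driven
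by finitely many harmonics takes $O(\ln^{3/2}(1/\eps))$ windows. The
results are analytical and asymptotic in $\eps$.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}
\label{sec:intro}

Space-based gravitational-wave detectors will follow extreme mass-ratio
inspirals (EMRIs) for some $10^{5}$ orbits, and the models used to analyse
them must keep phase throughout~\cite{Babak2017,BarackPound2019}. The small
body moves close to a Kerr geodesic, with radial and polar frequencies
$\Ups=(\Upsilon_r,\Upsilon_\theta)$ in Mino time~\cite{Mino2003}. The
self-force changes that geodesic over $O(1/\eps)$ orbits, where $\eps$ is
the mass ratio~\cite{HindererFlanagan2008}.

Fast models avoid resolving these orbits by means of a near-identity
transformation (NIT)~\cite{vandeMeentWarburton2018}, which divides each
harmonic $\kk=(k_r,k_\theta)$ of the force by its detuning
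\begin{equation}
  \delta_{\kk}=\kk\cdot\Ups .
\end{equation}
The division fails at a resonance, $\delta_{\kk}=0$. A crossing changes the
actions by $O(\eps^{1/2})$ and the final phases by
$O(\eps^{-1/2})$~\cite{FlanaganHinderer2012}, enough to affect detection
and parameter estimation~\cite{Berry2016,Levati2026}. The change depends on
the phase at arrival, so each crossing also amplifies the errors made
before it.

Lukes-Gerakopoulos and Witzany~\cite{LukesWitzany2021} and Lynch \emph{et
al.}~\cite{Lynch2024} treat a crossing by switching to a partially averaged
system near it. With the optimal switch, Ref.~\cite{Lynch2024} reaches a
phase error $O(\eps^{4/7})$ for one crossing, the best scaling we know of
for an averaged EMRI model. The error after several crossings is not
bounded there.

Canizares~\cite{Canizares2026}, extending a finite-time Magnus scheme of
Blanco~\cite{Blanco2026}, proposed to remove the switch by working with
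entire functions of the Koopman operator~\cite{Koopman1931}. Every Magnus
coefficient of the one-cycle generator is then finite at resonance. That
scheme takes $O(1/\eps)$ steps, however, and Ref.~\cite{Canizares2026}
leaves open its phase error and its cost at matched accuracy.

Rigorous results exist for related problems. In two-frequency systems
without capture, averaging describes the actions to
$O(\eps^{1/2})$~\cite{Arnold1965,Neishtadt2014}, which does not determine
the phases. For a Hamiltonian system with one fast angle, the phase on
arrival at resonance is known to $O(\eps^{1/2})$, up to a
logarithm~\cite{GaoNeishtadtOkunev}. When the single frequency is a
\emph{prescribed} function of time, there are crossing formulas accurate to
$O(\eps^{3/2})$~\cite{NeishtadtSu} and a second-order integrator that is
uniform in $\eps$~\cite{Chartier2018}. A prescribed frequency removes the
feedback of the jump on the phase, which is the main difficulty for an EMRI.

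In this work we keep the principle of Ref.~\cite{Canizares2026} and change
the entire function. The new function allows windows of very many orbits,
and we prove that it gives any power of $\eps$ in phase accuracy at a cost
polynomial in $\ln(1/\eps)$, through all resonances. The same formulas are
used in every window and no crossing is located.

Several ingredients are borrowed. Writing a solution as a sum of harmonics
with slowly varying amplitudes is the modulated Fourier
expansion~\cite{HairerLubichWanner}. Solving for a nonoscillatory amplitude
is Levin's method for oscillatory integrals~\cite{Levin1982}, which Chen,
Serkh and Bremer showed to remain accurate at stationary
points~\cite{ChenSerkhBremer}. Exponentially accurate averaging with one
nonvanishing frequency is due to Neishtadt~\cite{Neishtadt1984}. Our
contributions are the entire function itself, the nonlinear convergence
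estimate uniform in the detunings, and a bound on the error amplification
by all resonances together.

Section~\ref{sec:methods} constructs the evolution over one window.
Section~\ref{sec:results} gives the error and the cost of a complete
inspiral, and Sec.~\ref{sec:summary} discusses them. Two longer proofs are
in the appendices.

We set $G=c=M=1$, and a dot is a derivative in Mino time $\lambda$. Vectors
carry the maximum norm, except that $|\kk|=|k_r|+|k_\theta|$. We write
$\ell=\ln(1/\eps)$. The letter $C$ denotes positive constants that do not
depend on $\eps$, on the resolution $L$ introduced below, or on the initial
data.

%======================================================================
\section{Methods}
\label{sec:methods}

\subsection{The inspiral in action--angle variables}
\label{sec:dynamics}

With $z=(J,\qq)$ and $\qq=(q_r,q_\theta)$, the equations of motion
$\dot z=V(z)$ are~\cite{HindererFlanagan2008,Lynch2024}
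\begin{equation}
  \dot J=\eps F(J,\qq),\qquad
  \dot{\qq}=\Ups(J)+\eps\bm f(J,\qq).
  \label{eq:eom}
\end{equation}
The actions $J$ may be any finite set of slow variables. The functions $F$
and $\bm f$ may depend on $\eps$, so they can contain the self-force to any
order. We write $F_{\kk}(J)$ for the Fourier coefficients of $F$ and
$\Phi_\lambda$ for the flow. Angles are not reduced modulo $2\pi$ when
errors are measured.

The coordinates $t$ and $\phi$ advance at rates that depend only on
$(J,\qq)$. We include them by appending $\eps t$ and $\eps\phi$ to $J$. An
error $\eps\eta$ in $J$ then means an error $\eta$ in $t$ and $\phi$.

We work in a compact region $D$ of actions on which
$\Upsilon_r,\Upsilon_\theta>0$, under two assumptions.

\paragraph*{(A1) Analyticity.} The functions $\Ups$, $F$ and $\bm f$ are
real for real arguments and $2\pi$-periodic in the angles. For some $r_0>0$
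and $0<\sigma\le\ln2$ they are holomorphic and bounded, uniformly in
$\eps$, for $\mathrm{dist}(J,D)<r_0$ and $|\mathrm{Im}\,q_i|<3\sigma$. On
that set $F=\cG+O(\eps)$, with $\cG$ and $\Ups$ independent of $\eps$.

\paragraph*{(A2) Transient crossings.} Let
$\rho=\Upsilon_\theta/\Upsilon_r$. For all $J\in D$ and all real $\qq$,
\begin{equation}
  \sum_{\kk:\ \kk\cdot\Ups(J)=0}
  \nabla\rho(J)\cdot\cG_{\kk}(J)\,e^{\ii\kk\cdot\qq}\;>\;0 .
  \label{eq:transient}
\end{equation}

The sum is the long-time average of $\nabla\rho\cdot\cG$ along a geodesic.
Off resonance only $\kk=\bm0$ contributes, and Eq.~\eqref{eq:transient}
says that the adiabatic inspiral increases $\rho$. On resonance it says
that the resonant harmonics cannot cancel this drift, which excludes
sustained resonances~\cite{vandeMeent2014}. Conditions of this type are
standard in two-frequency averaging~\cite{Arnold1965,Neishtadt2014}. The
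instantaneous rate $\dot\rho$ may have either sign.

\subsection{An entire function of the Koopman generator}
\label{sec:entire}

The Koopman operator acts on observables by
$U_\lambda\mathcal O=\mathcal O\circ\Phi_\lambda$. For geodesic motion on
the torus $J=J_0$, with angles $\ps$ and frequencies $\Ups_0=\Ups(J_0)$,
its generator is
\begin{equation}
  \cL=\Ups_0\cdot\partial_{\ps},\qquad
  \cL\,e^{\ii\kk\cdot\ps}=\ii\delta_{\kk}\,e^{\ii\kk\cdot\ps}.
\end{equation}
Within a window we put $\lambda=\lambda_0+\Lambda s$. A harmonic driven
with amplitude $g(s)$ responds with an amplitude $y(s)$ that solves
\begin{equation}
  (\partial_s+\ii\nu)\,y=g,\qquad \nu=\delta_{\kk}\Lambda .
  \label{eq:amplitude}
\end{equation}
We measure amplitudes by $\|\sum_jy_js^j\|=\sum_j|y_j|$. A bound in this
norm expresses slow variation, because truncation at degree $L$ then errs
by at most $2^{-L}\|y\|$ for $|s|\le1/2$.

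\subsubsection{The finite-window and near-identity solutions}

For $g=s^{m-1}$ with $m\ge1$, two solutions of Eq.~\eqref{eq:amplitude} are
\begin{align}
  W_\nu s^{m-1}&=(m-1)!\sum_{j\ge m}\frac{(-\ii\nu)^{j-m}}{j!}\,s^j ,
  \label{eq:W}\\
  T_\nu s^{m-1}&=-(m-1)!\sum_{0\le j<m}\frac{(-\ii\nu)^{j-m}}{j!}\,s^j .
  \label{eq:T}
\end{align}
The first is the integral $\int_0^se^{\ii\nu(s'-s)}g(s')\,\dd s'$. At
$m=s=1$ it is the window factor of Ref.~\cite{Canizares2026}, up to
normalisation and a phase. It is entire in $\nu$, but it contains the free
oscillation $e^{-\ii\nu s}$, and $\|W_\nu1\|=(e^{|\nu|}-1)/|\nu|$. It is
therefore slowly varying only on windows of a few orbits.

The second is the near-identity solution, with $T_\nu1=1/\ii\nu$. It has no
free oscillation, but it has a pole of order $m$ at resonance.

\subsubsection{A solution that is slow at every detuning}

Any combination of Eqs.~\eqref{eq:W} and~\eqref{eq:T} with $s$-independent
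weights summing to one is again an exact solution. We define the linear
operator $R_\nu$ by
\begin{align}
  R_\nu s^{m-1}&=\big[(1-P_m)\,W_\nu+P_m\,T_\nu\big]s^{m-1},
  \label{eq:R}\\
  P_m(\nu)&=e^{-\nu^2/m}\sum_{j\ge m}\frac{(\nu^2/m)^j}{j!} .
  \label{eq:P}
\end{align}
The weight $P_m$ is entire and has a zero of order $2m$ at $\nu=0$. It
cancels the pole of $T_\nu$, so $R_\nu$ is entire in $\nu$. The simplest
case is
\begin{equation}
  R_\nu1=\frac{1-e^{-\nu^2}e^{-\ii\nu s}}{\ii\nu}.
\end{equation}
This equals the secular growth $s$ at resonance, and it approaches the NIT
coefficient at a Gaussian rate away from it.

The central property of $R_\nu$ is that, for every real $\nu$ and every
polynomial $g$ of degree less than $L$,
\begin{equation}
  \|R_\nu g\|\le 6\min\Big(1,\frac{\sqrt L}{|\nu|}\Big)\|g\| .
  \label{eq:bound}
\end{equation}

\paragraph*{Proof.} It suffices to take $g=s^{m-1}$ with $m\le L$, and
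$\nu\ne0$ since $R_0g=s^m/m$. Put $x=|\nu|/m$ and
$b_m=(m-1)!\,e^m/m^m$. Stirling's inequality gives $b_m\le e/\sqrt m$. The
two solutions differ by
\begin{equation}
  Z=W_\nu g-T_\nu g=(m-1)!\,(-\ii\nu)^{-m}e^{-\ii\nu s},
\end{equation}
whose norm is $\|Z\|=b_m(e^{x-1}/x)^m$.

Let $\pi_m=P_m$ if $x\le1$ and $\pi_m=1-P_m$ if $x>1$. In both cases
$\pi_m$ is a sum of terms $e^{-mx^2}m^jx^{2j}/j!$ over indices for which
$x^{2j}\le x^{2m}$. Hence $0\le\pi_m\le(x^2e^{1-x^2})^m$, the usual Poisson
tail bound. Using $x\le e^{x-1}$,
\begin{equation}
  \pi_m\|Z\|\le b_m\big(xe^{x-x^2}\big)^m\le b_m\,e^{-m(x-1)^2}.
  \label{eq:gauss}
\end{equation}

At $x=1$ we have $\|W_\nu g\|+\|T_\nu g\|=\|Z\|=b_m$. By
Eqs.~\eqref{eq:W} and~\eqref{eq:T}, $\|W_\nu g\|$ increases with $|\nu|$,
while $|\nu|\,\|T_\nu g\|$ does not increase. For $x\le1$ it follows that
$R_\nu g=W_\nu g-\pi_mZ$ has norm at most $2b_m$. For $x>1$ we use
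$xe^{-(x-1)^2}<1.2$, so that $R_\nu g=T_\nu g+\pi_mZ$ has norm at most
$2.2\,b_m/x$. Since $2.2e<6$, in both cases
$\|R_\nu g\|\le6\min(m^{-1/2},\sqrt m/|\nu|)$, which implies
Eq.~\eqref{eq:bound}. \hfill$\square$

\subsection{Nonlinear evolution over one window}
\label{sec:window}

\subsubsection{The window length}

Fix an integer $L\ge1$ and retain the harmonics
$\cK=\{\kk:|k_r|,|k_\theta|\le L\}$. For a window that starts at
$(J_0,\qq_0)$ we set
\begin{align}
  d(J)&=\min_{\bm0\ne\kk\in\cK}\frac{|\kk\cdot\Ups(J)|}{|\kk|},
  \label{eq:d}\\
  \Lambda&=c_0\,\frac{d(J_0)+\sqrt\eps}{\eps\sqrt L},
  \label{eq:Lambda}
\end{align}
where $c_0$ is a small constant. The window covers $0\le s\le1/2$. Its
length is a continuous function of the current frequencies. Apart from the
factor $L^{-1/2}$, it scales as the time needed to drift to the nearest
retained resonance, and as the crossing time $\eps^{-1/2}$ at a resonance.

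\subsubsection{The iteration}

We look for the trajectory in the form
\begin{align}
  \hat J(s)&=J_0+u\big(s,\ps(s)\big),\nonumber\\
  \hat{\qq}(s)&=\ps(s)+\vv\big(s,\ps(s)\big),\label{eq:curve}\\
  \ps(s)&=\qq_0+\Lambda\Ups_0\,s+\int_0^s\bar{\om}(s')\,\dd s' .\nonumber
\end{align}
Here $u$ and $\vv$ are polynomials of degree at most $L$ in $s$, with
harmonics in $\cK$. A bar denotes the average over $\ps$ and a tilde the
remainder, $y=\bar y+\tilde y$.

Two linear operations are needed. The first, $\Pi$, interpolates a function
of $(s,\ps)$ by a polynomial of degree less than $L$ in $s$ with harmonics
in $\cK$. It uses the $L(2L+1)^2$ nodes
\begin{equation}
  s=\tfrac12e^{2\pi\ii j/L},\qquad \psi_i=\frac{2\pi j_i}{2L+1},
  \label{eq:nodes}
\end{equation}
and is a discrete Fourier transform. The second, $\cR$, is the function
$R_\nu$ of the operator $\nu=-\ii\Lambda\cL$, truncated and adjusted to the
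initial data. That is, we apply $R_{\delta_{\kk}\Lambda}$ to the amplitude
of each harmonic, discard the powers above $s^L$, and subtract the value of
the result at $(s,\ps)=(0,\qq_0)$.

Starting from $u=0$ and $\vv=\bm0$, we repeat the map
$(u,\vv)\mapsto(u^+,\vv^+)$ given by
\begin{align}
  \om&=\Lambda\,\Pi\big[\Ups-\Ups_0+\eps\bm f\big],\nonumber\\
  u^+&=\cR\big[\eps\Lambda\,\Pi F-\Pi(\bar{\om}\cdot\partial_{\ps}u)\big],
  \label{eq:iteration}\\
  \vv^+&=\cR\big[\tilde{\om}-\Pi(\bar{\om}\cdot\partial_{\ps}\vv)\big],
  \nonumber
\end{align}
where $\Ups$, $F$ and $\bm f$ are evaluated at $(J_0+u,\ps+\vv)$. The $L$th
iterate, with its own $\om$, defines the curve
$\hat z=(\hat J,\hat{\qq})$ through Eq.~\eqref{eq:curve}. The point
$\hat z(1/2)$ starts the next window.

A window costs $O(L^4)$ force evaluations and $O(L^5)$ further elementary
operations, however many orbits it contains.

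\subsubsection{Convergence at all orders}
\label{sec:convergence}

Under (A1) alone there are constants $c_0\in(0,1/2]$ and $C$ with the
following property. For every $J_0\in D$, every real $\qq_0$ and every
$L\le c_0^2/\eps$, the iteration~\eqref{eq:iteration} converges
geometrically with ratio $1/2$. The curve $\hat z$ is real, starts at
$(J_0,\qq_0)$, and satisfies
\begin{align}
  |\hat J-J_0|&\le C\eps\Lambda,\label{eq:excursion}\\
  \Big|\frac{\dd\hat z}{\dd\lambda}-V(\hat z)\Big|&\le CL\,e^{-\sigma L}
  \label{eq:residual}
\end{align}
throughout the window. The proof is in App.~\ref{app:window}.

Notice that no lower bound on any detuning is required. The feedback of the
actions on the phases has strength $\eps\Lambda^2$, which is large on a
long window. It enters the iteration only through harmonics with
$\kk\ne\bm0$, where it is multiplied by the decay in
Eq.~\eqref{eq:bound}. The length~\eqref{eq:Lambda} keeps that product
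small.

%======================================================================
\section{Phase accuracy through transient resonances}
\label{sec:results}

In this section we compose the windows into a complete inspiral. Only
harmonics with $k_rk_\theta<0$ can resonate. We call the driving
\emph{finite} if $\cG$ has finitely many such harmonics, as in any model
with a truncated Fourier series at leading order. Define
\begin{equation}
  H=\begin{cases}\ell&\text{for a finite driving},\\
                 \ell^{3}&\text{otherwise}.\end{cases}
  \label{eq:H}
\end{equation}

\paragraph*{Main result.} Assume (A1) and (A2), and fix $r_1>0$. There are
constants $\eps_0$, $C_*$ and $C$ such that the following holds for
$0<\eps\le\eps_0$. Let $z(\lambda)$, $0\le\lambda\le\lambda_{\rm f}$, be any
solution of Eq.~\eqref{eq:eom} whose actions stay in $D$, at distance at
least $r_1$ from its boundary. Given a tolerance $0<\eta\le1$, take
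\begin{equation}
  L=\big\lceil C_*\,[H+\ln(1/\eta)]\big\rceil,
  \label{eq:L}
\end{equation}
and suppose that $L\le c_0^2/\eps$. Then the curve $\hat z$ obtained by
composing windows from $z(0)$ satisfies
\begin{equation}
  \sup_{0\le\lambda\le\lambda_{\rm f}}
  \Big(\frac{|\hat J-J|}{\eps}+|\hat{\qq}-\qq|\Big)\le\eta ,
  \label{eq:error}
\end{equation}
and the number of windows is
\begin{equation}
  N\le C\,n_{\rm dir}\sqrt L\;\ell .
  \label{eq:count}
\end{equation}
Here $n_{\rm dir}\le(2L+1)^2$ is the number of distinct directions among
the retained harmonics.

The choice $\eta=\eps^p$ is allowed for every fixed $p>0$ and all small
$\eps$, and gives $L=O(H)$. The total number of operations is then
$O(NL^5)$, a polynomial in $\ell$. The next three subsections prove the
result.

\subsection{Amplification by a sequence of crossings}
\label{sec:sensitivity}

A single crossing can amplify a phase error by
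$\eps^{-1/2}$~\cite{FlanaganHinderer2012,BarackPound2019}. Since the
resonances are dense, we need to control the product of infinitely many
such factors. Let
\begin{equation}
  \alpha_{\kk}^2=|\kk|^2\sup_{D}\big(|F_{\kk}|+|\partial_JF_{\kk}|\big).
  \label{eq:alpha}
\end{equation}
In App.~\ref{app:sensitivity} we prove that, under (A1) and (A2) and for
small $\eps$, any segment of a solution that lies in $D$ lasts at most
$C/\eps$. We also prove that along such a segment
\begin{equation}
  \Big\|\frac{\partial\Phi_\lambda}{\partial z}\Big\|
  \le\eps^{-C}\prod_{k_rk_\theta<0}
  \Big(1+\frac{\alpha_{\kk}}{\sqrt\eps}\Big)^{2}.
  \label{eq:product}
\end{equation}
The proof does not require the crossings to be separated.

By (A1), $\alpha_{\kk}\le Ce^{-\sigma|\kk|}$. There are $O(\ell^2)$
harmonics with $|\kk|\le\ell/\sigma$, and each adds at most $C\ell$ to the
logarithm of the product. The others have
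$\alpha_{\kk}/\sqrt\eps\le Ce^{-\sigma|\kk|/2}$ and together add at most
$C$. For a finite driving, all but finitely many factors have
$\cG_{\kk}=0$, and hence $\alpha_{\kk}\le C\sqrt\eps\,e^{-\sigma|\kk|}$. In
both cases
\begin{equation}
  \Big\|\frac{\partial\Phi_\lambda}{\partial z}\Big\|\le e^{CH}.
  \label{eq:sensitivity}
\end{equation}
This is a bound on the exact flow. It does not depend on $L$, so the
residual~\eqref{eq:residual} can be made small enough to overcome it.

\subsection{The accumulated error}
\label{sec:error}

Let $z_{\lambda'}(\lambda)=\Phi_{\lambda-\lambda'}(\hat z(\lambda'))$ be the
exact solution launched from the computed curve at time $\lambda'$. Then
$z_0=z$ and $z_\lambda(\lambda)=\hat z(\lambda)$. Away from the window
endpoints, where $\hat z$ is only continuous,
\begin{equation}
  \frac{\partial z_{\lambda'}(\lambda)}{\partial\lambda'}
  =\frac{\partial\Phi_{\lambda-\lambda'}}{\partial z}
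   \Big[\frac{\dd\hat z}{\dd\lambda'}-V(\hat z)\Big],
  \label{eq:alekseev}
\end{equation}
which is the Alekseev--Gr\"obner identity.

Suppose that all the solutions launched up to time $\lambda'$ stay within
$r_1/2$ of $z$ until $\lambda_{\rm f}$. They then lie in $D$, and so do the
starting points of the windows. Integrating Eq.~\eqref{eq:alekseev} with
Eqs.~\eqref{eq:residual} and~\eqref{eq:sensitivity} gives
\begin{equation}
  |z_{\lambda'}(\lambda)-z(\lambda)|
  \le\frac{CL}{\eps}\,e^{CH-\sigma L}\le\frac{\eps\eta}{2}.
  \label{eq:accumulated}
\end{equation}
The last step holds for $C_*$ large enough, because $L\le1/\eps$ and
$\ell\le H$. For small $\eps$ the right side is below $r_1/4$, so by
continuity the supposition extends from $\lambda'=0$ to
$\lambda'=\lambda_{\rm f}$. Taking $\lambda'=\lambda$ proves
Eq.~\eqref{eq:error}.

\subsection{The number of windows}
\label{sec:count}

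Let $\tau=\eps\lambda$, and consider along the exact solution
\begin{equation}
  I=\int_0^{\eps\lambda_{\rm f}}\frac{\dd\tau}{d(J)+\sqrt\eps}.
\end{equation}
The function $d$ is Lipschitz in $\Ups$ with constant one. By
Eqs.~\eqref{eq:Lambda}, \eqref{eq:excursion} and~\eqref{eq:error}, within a
window we have $d(J)+\sqrt\eps\le C\sqrt L\,\eps\Lambda$. A complete window
lasts $\eps\Lambda/2$ in $\tau$, so it adds at least $1/(C\sqrt L)$ to $I$.
Therefore $N\le1+C\sqrt L\,I$.

Appendix~\ref{app:monotone} constructs a corrected frequency ratio
$\varrho=\rho+O(\eps)$ with $\dd\varrho/\dd\tau\ge1/C$. Put
\begin{equation}
  \hat\delta_{\kk}=k_r+k_\theta\varrho
  =\delta_{\kk}/\Upsilon_r+O(\eps|\kk|).
  \label{eq:deltahat}
\end{equation}
Choosing one $\kk$ in each retained direction, we obtain
\begin{equation}
  I\le C\sum_{\kk}\int
  \frac{\dd\tau}{|\hat\delta_{\kk}|/|\kk|+\sqrt\eps}.
\end{equation}
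Let $\varrho_{\max}\ge1$ be a constant that bounds $\varrho$. If
$|k_r|\ge2\varrho_{\max}|k_\theta|$, then $|\hat\delta_{\kk}|\ge|\kk|/3$ and
the integral is at most $C$. Otherwise $|\kk|\le C|k_\theta|$, so the
bounded function $\hat\delta_{\kk}/|\kk|$ is monotone with rate at least
$1/C$, and the integral is at most $C\ell$. Thus $I\le Cn_{\rm dir}\ell$,
which proves Eq.~\eqref{eq:count}. \hfill$\square$

\subsection{Comparison with earlier schemes}
\label{sec:comparison}

\begin{table*}[t]
\caption{Scaling of the phase error and of the cost as $\eps\to0$, with
$\ell=\ln(1/\eps)$. The second row counts oscillations of the resonant
phase, and is our count from the switching rule of Ref.~\cite{Lynch2024}.
The last three rows are upper bounds from Eqs.~\eqref{eq:L}
and~\eqref{eq:count}, valid for every fixed $p>0$.}
\label{tab:scaling}
\begin{ruledtabular}
\begin{tabular}{lccc}
Scheme & Phase error & Windows or resolved cycles & Force evaluations\\
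\colrule
One-cycle generator~\cite{Canizares2026}
 & not estimated & $\sim\eps^{-1}$ & ---\\
Switched NIT, one crossing~\cite{Lynch2024}
 & $O(\eps^{4/7})$ & $\sim\eps^{-3/7}$ & ---\\
This work, isolated resonance, finite driving
 & $\eps^{p}$ & $O(\ell^{3/2})$ & $O(\ell^{9/2})$\\
This work, all resonances, finite driving
 & $\eps^{p}$ & $O(\ell^{7/2})$ & $O(\ell^{15/2})$\\
This work, all resonances, any analytic driving
 & $\eps^{p}$ & $O(\ell^{17/2})$ & $O(\ell^{41/2})$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\paragraph*{An isolated resonance.} Suppose that $F$ and $\bm f$ depend on
the angles only through $q_\perp=\kres\cdot\qq$, with coprime
$\kappa_r,\kappa_\theta$. The partially averaged equations for the
$3\!:\!2$ crossing have this form, with $\kres=(3,-2)$. A unimodular change
of angles makes $q_\perp$ one of the two angles, and no iterate of
Eq.~\eqref{eq:iteration} depends on the other. We may then restrict $\cK$
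and the nodes to $q_\perp$, which leaves the proofs unchanged. Now
$d=|\kres\cdot\Ups|$ and $n_{\rm dir}=1$, and a window takes $O(L^3)$ force
evaluations.

\paragraph*{Error and cost.} The optimal switch of Ref.~\cite{Lynch2024}
occurs at a detuning $\delta\sim\eps^{2/7}$. Between the two switches the
integrator must follow $\delta^2/\eps\sim\eps^{-3/7}$ oscillations of the
resonant phase. Table~\ref{tab:scaling} compares this with our bounds. The
present scheme improves the scaling of the error and of the cost together.
The exponent $p$ affects only the constants in the cost.

\paragraph*{Observables.} Let $\mathcal O(J,\qq)$ be holomorphic and bounded
as in (A1). In each window, Eqs.~\eqref{eq:error} and~\eqref{eq:Pi} give
\begin{equation}
  (U_\lambda\mathcal O)\big(z(0)\big)
  =\sum_{\kk\in\cK}\mathcal O_{\kk}(s)\,e^{\ii\kk\cdot\ps(s)}+O(\eta),
\end{equation}
where $\mathcal O_{\kk}$ are the Fourier coefficients of
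$\Pi\,\mathcal O(J_0+u,\ps+\vv)$. Both the amplitudes and the phases are
polynomials in $s$. The output is thus a mode sum available at all times,
and the interpolation error of a once-per-cycle
output~\cite{Canizares2026} does not arise.

\subsection{Caveats and limitations}
\label{sec:limits}

\begin{enumerate}
\item The comparison is asymptotic. We have not implemented the scheme or
evaluated $c_0$, $C_*$ and $\eps_0$ for a self-force model. At
$\eps=10^{-6}$ one has $\ell\approx14$, so the bounds in
Table~\ref{tab:scaling} do not establish a shorter run time at
astrophysical mass ratios. We do not claim that the powers of $\ell$ are
optimal.

\item As in Ref.~\cite{Lynch2024}, the error is measured against the
solution of the given equations of motion. An error in the force itself,
such as an omitted order of the self-force, is a separate contribution and
is also amplified by the crossings.

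\item The force must be analytic and must be evaluated at complex
arguments. Fourier--Chebyshev fits allow this, whereas splines do not meet
(A1). Operations are counted in exact arithmetic.

\item Assumption (A2) is supported by the computed resonant flux
variations, of about one percent or less~\cite{FlanaganHughesRuangsri2014},
but it is not proved for the gravitational self-force. The region $D$
excludes the separatrix.

\item The estimates of Sec.~\ref{sec:convergence} use neither (A2) nor the
number of angles, so they also hold for sustained resonances and for tidal
resonances involving $q_\phi$. The global bounds~\eqref{eq:error}
and~\eqref{eq:count} are not proved in those cases.
\end{enumerate}

%======================================================================
\section{Summary and discussion}
\label{sec:summary}

We have constructed an entire function of the Koopman generator,
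Eq.~\eqref{eq:R}, that combines the regularity of a finite window with the
decay of a near-identity coefficient. It selects an exact solution of the
amplitude equation at every detuning, so the passage between the two
behaviours introduces no matching error.

This leads to three results. First, the nonlinear evolution over a long
window is given by a convergent iteration, with an exponentially small
residual that is uniform in the detunings. Second, all transient resonances
together amplify errors by at most $\exp[C\ln^3(1/\eps)]$, and by a power
of $1/\eps$ for a finite driving. Third, a complete inspiral can be computed
with phase error $\eps^p$, for any $p$, at polylogarithmic cost.

Reference~\cite{Canizares2026} asked how a scheme built on entire functions
compares with partial averaging at matched accuracy. With the function used
here, it is asymptotically better in both error and cost. Finding the mass
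ratio at which this becomes a gain in run time requires an implementation.
The residual in Eq.~\eqref{eq:residual} can be evaluated along the computed
curve, which would allow $L$ and the window length to be chosen adaptively.

\section*{Data availability}
No data were generated for this work.

%======================================================================
\appendix

\section{Convergence and residual in one window}
\label{app:window}

We prove the statements of Sec.~\ref{sec:convergence}. Until $c_0$ is fixed
at the end of App.~\ref{app:contraction}, the constants $C$ are also
independent of $c_0\le1/2$.

\subsection{Norms and linear estimates}

For $y=\sum_{j\ge0,\kk}y_{j\kk}\,s^je^{\ii\kk\cdot\ps}$ let
\begin{equation}
  \|y\|=\sum_{j,\kk}|y_{j\kk}|\,e^{\sigma|\kk|},
\end{equation}
with the maximum over components for a vector. This norm is complete and
submultiplicative.

\paragraph*{Substitution.} Expand $F(J_0+u,\ps+\vv)$ in powers
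$u^{\bm a}\vv^{\bm b}$, where $\bm a,\bm b$ are multi-indices of total
orders $a,b$. By Cauchy's inequality each coefficient is bounded by
$Cr_0^{-a}\sigma^{-b}$ for $|\mathrm{Im}\,\psi_i|<2\sigma$. Its Fourier
modes then decay as $e^{-2\sigma|\kk|}$, so its norm obeys a bound of the
same form. Hence $(u,\vv)\mapsto F(J_0+u,\ps+\vv)$ is bounded and Lipschitz
in $\|\cdot\|$ on
\begin{equation}
  \|u\|,\ \|\vv\|\le\tfrac12\min(r_0,\sigma).
  \label{eq:domain}
\end{equation}
The same holds for $\bm f$, $\Ups$ and $\partial_J\Ups$.

\paragraph*{Interpolation.} At the nodes~\eqref{eq:nodes} one has
$s^L=2^{-L}$. Thus $\Pi$ sends $s^je^{\ii\kk\cdot\ps}$ to
$2^{j'-j}s^{j'}e^{\ii\kk'\cdot\ps}$, where $j'=j\bmod L$ and $\kk'\in\cK$ is
congruent to $\kk$ modulo $2L+1$. In particular $j'\le j$ and
$|\kk'|\le|\kk|$. A monomial is changed only if $j\ge L$ or $|\kk|>L$. For
$|s|\le1/2$ and real $\ps$, both it and its image have modulus at most
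$2^{-j}$. Since $\sigma\le\ln2$,
\begin{equation}
  \|\Pi y\|\le\|y\|,\qquad |y-\Pi y|\le2e^{-\sigma L}\|y\|,
  \label{eq:Pi}
\end{equation}
where the second bound holds for such $s$ and $\ps$.

\paragraph*{The operator $\cR$.} Write $d=d(J_0)$, $h=\eps\Lambda$ and
\begin{equation}
  \gamma=\min\Big(1,\frac{\sqrt L}{d\Lambda}\Big),\qquad
  \Gamma=\min\Big(L,\frac{\sqrt L}{d\Lambda}\Big),
\end{equation}
with $\gamma=1$ and $\Gamma=L$ if $d=0$. Every retained harmonic has
$|\delta_{\kk}|\Lambda\ge|\kk|d\Lambda$ and $|k_i|\le L$. Truncation does
not increase the norm. Subtracting the initial value at most doubles it,
and changes only the average. For $y$ in the range of $\Pi$,
Eq.~\eqref{eq:bound} therefore gives
\begin{align}
  \|\cR y\|&\le12\|y\|,\qquad
  \|\widetilde{\cR y}\|\le6\gamma\|y\|,\label{eq:R1}\\
  \|\cR\,\partial_{\psi_i}y\|&\le12\,\Gamma\|y\| .\label{eq:R2}
\end{align}
If $y$ has harmonics in $\cK$ and $\bar{\om}$ does not depend on $\ps$,
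then $\Pi(\bar{\om}\cdot\partial_{\ps}y)
=\sum_i\partial_{\psi_i}\Pi(\bar\omega_i\tilde y)$. Consequently
\begin{equation}
  \|\cR\,\Pi(\bar{\om}\cdot\partial_{\ps}y)\|
  \le C\,\Gamma\,\|\bar{\om}\|\,\|\tilde y\| .
  \label{eq:transport}
\end{equation}

\paragraph*{Small parameters.} The choice~\eqref{eq:Lambda} implies
\begin{equation}
  \Lambda\ge1,\qquad h\le Cc_0,\qquad
  \gamma\Lambda h\le\Gamma\Lambda h\le2c_0 .
  \label{eq:small}
\end{equation}
The first inequality follows from $L\le c_0^2/\eps$, and the second from
the boundedness of $d$. For the third, if $d\le\sqrt\eps$ then
$\Gamma\Lambda h\le L\Lambda h=c_0^2(d+\sqrt\eps)^2/\eps\le4c_0^2$. If
$d>\sqrt\eps$ then
$\Gamma\Lambda h\le\sqrt L\,h/d=c_0(d+\sqrt\eps)/d\le2c_0$.

\subsection{Contraction}
\label{app:contraction}

On pairs of polynomials of degree at most $L$ with harmonics in $\cK$,
define
\begin{equation}
  \|(u,\vv)\|_*=\frac{\|\bar u\|}{h}+\frac{\|\tilde u\|}{\gamma h}
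               +\frac{\|\vv\|}{\sqrt{c_0}} .
\end{equation}
The first iterate is $u=h\cR\Pi F$ and $\vv=h\cR\,\widetilde{\Pi\bm f}$. By
Eqs.~\eqref{eq:R1} and~\eqref{eq:small} its norm is at most a constant
$B_0$ independent of $c_0$. We work in the ball $\|(u,\vv)\|_*\le2B_0$,
which lies in the domain~\eqref{eq:domain} for small $c_0$.

Take two points of the ball at distance $X$ in $\|\cdot\|_*$, and let
$\Delta$ denote differences between them. Then
\begin{equation}
  \|\Delta u\|\le hX,\quad \|\Delta\tilde u\|\le\gamma hX,\quad
  \|\Delta\vv\|\le\sqrt{c_0}\,X .
\end{equation}
Using $\eps\le h\le Cc_0$, the substitution estimates give
\begin{align}
  \|\Delta F\|+\|\Delta\bm f\|&\le C\sqrt{c_0}\,X,\label{eq:dF}\\
  \|\bar{\om}\|\le C\Lambda h,\qquad
  \|\Delta\bar{\om}\|&\le C\Lambda hX .\label{eq:dbar}
\end{align}

The oscillating part of $\om$ obeys a better bound. Write
\begin{align}
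  \Ups(J_0+u)&=\Ups(J_0+\bar u)+Q(u)\,\tilde u,\\
  Q(u)&=\int_0^1\partial_J\Ups(J_0+\bar u+x\tilde u)\,\dd x ,
\end{align}
where $Q$ is bounded and Lipschitz. The first term does not depend on
$\ps$, and neither does its interpolant. Only $Q\tilde u$ and $\bm f$
contribute to $\tilde{\om}$, so
\begin{align}
  \|\Delta\tilde{\om}\|
  &\le C\Lambda\big(\|\Delta\tilde u\|+\|\tilde u\|\,\|\Delta u\|\big)
     +h\|\Delta\bm f\|\nonumber\\
  &\le C(\gamma\Lambda h+h)X\le Cc_0X .
  \label{eq:dtilde}
\end{align}

We now estimate the four terms of $(\Delta u^+,\Delta\vv^+)$ in
$\|\cdot\|_*$.
\begin{enumerate}
\item By Eqs.~\eqref{eq:R1} and~\eqref{eq:dF}, the term
$h\cR\Pi\Delta F$ contributes at most
$18\|\Delta F\|\le C\sqrt{c_0}\,X$.
\item By Eqs.~\eqref{eq:transport} and~\eqref{eq:dbar}, the transport term
for $u$ contributes at most
\[
  \frac{C\Gamma}{\gamma h}
  \big(\|\bar{\om}\|\,\|\Delta\tilde u\|
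      +\|\Delta\bar{\om}\|\,\|\tilde u\|\big)
  \le C\,\Gamma\Lambda h\,X .
\]
\item By Eqs.~\eqref{eq:R1} and~\eqref{eq:dtilde}, the term
$\cR\Delta\tilde{\om}$ contributes at most
$12\|\Delta\tilde{\om}\|/\sqrt{c_0}\le C\sqrt{c_0}\,X$.
\item The transport term for $\vv$ contributes at most
$C\,\Gamma\Lambda h\,X$, as in item 2 with $\sqrt{c_0}$ in place of
$\gamma h$.
\end{enumerate}
By Eq.~\eqref{eq:small} the Lipschitz constant is at most $C\sqrt{c_0}$. We
fix $c_0$ so that it is at most $1/2$. The map then sends the ball into
itself and is a contraction, and the $L$th iterate satisfies
\begin{equation}
  \|(u^+-u,\vv^+-\vv)\|_*\le2^{-L}B_0 .
  \label{eq:iterate}
\end{equation}

Equation~\eqref{eq:excursion} follows from $\|u\|\le2B_0h$. Every iterate
vanishes at $(0,\qq_0)$, so $\hat z$ has the correct initial value. Since
$P_m$ is real and even, all the operations preserve the symmetry
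$y_{j,-\kk}=y_{j\kk}^*$, and $\hat z$ is real.

\subsection{The residual}

Let $\cD=\partial_s+\Lambda\cL$. Because $R_\nu$ solves
Eq.~\eqref{eq:amplitude} exactly and $\cD$ annihilates constants, for $y$
in the range of $\Pi$ we have
\begin{equation}
  \cD\cR y=y+s^L\Lambda\cL\,[\cR y]_L ,
\end{equation}
where $[\,\cdot\,]_L$ is the coefficient of $s^L$. Along the
curve~\eqref{eq:curve},
\begin{align}
  \dd\hat J/\dd s&=\cD u+\bar{\om}\cdot\partial_{\ps}u,\\
  \dd\hat{\qq}/\dd s&=\Lambda\Ups_0+\bar{\om}
     +\cD\vv+\bar{\om}\cdot\partial_{\ps}\vv .
\end{align}
Put $Y=(u,\vv)$, write $\cD Y=\cD Y^++\cD(Y-Y^+)$, and insert
Eq.~\eqref{eq:iteration}. Since
$\Lambda\Ups_0+\bar{\om}+\tilde{\om}=\Lambda\Pi(\Ups+\eps\bm f)$, we obtain
\begin{align}
  \frac{\dd\hat z}{\dd s}-\Lambda V(\hat z)
  ={}&\Lambda(\Pi-1)V+(1-\Pi)(\bar{\om}\cdot\partial_{\ps}Y)\nonumber\\
     &+s^L\Lambda\cL\,[Y^+]_L+\cD(Y-Y^+),
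\end{align}
where on the right $V=V(J_0+u,\ps+\vv)$ and everything is evaluated at
$(s,\ps(s))$.

We have $\|V\|,\|Y\|,\|Y^+\|\le C$, together with
$\|\bar{\om}\|\le C\Lambda$ and $\|\partial_{\ps}Y\|\le CL$. On our
polynomials the operators $\Lambda\cL$ and $\cD$ have norm at most
$CL\Lambda$. For $0\le s\le1/2$, the first two terms are therefore at most
$CL\Lambda e^{-\sigma L}$ by Eq.~\eqref{eq:Pi}. The last two are at most
$CL\Lambda2^{-L}$, by $s^L\le2^{-L}$ and Eq.~\eqref{eq:iterate}. Dividing
by $\Lambda$ proves Eq.~\eqref{eq:residual}. \hfill$\square$

%======================================================================
\section{Sensitivity of the exact inspiral}
\label{app:sensitivity}

In this appendix a prime is a derivative with respect to
$\tau=\eps\lambda$, along an exact solution that lies in $D$.

\subsection{A monotone frequency ratio}
\label{app:monotone}

Let $A=\nabla\rho\cdot\cG$, and integrate it along a geodesic,
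\begin{equation}
  A_x(J,\qq)=\int_0^xA\big(J,\qq+\Ups(J)\lambda\big)\,\dd\lambda .
\end{equation}
The Fourier series of $A$ converges absolutely, so $A_x/x$ tends to the
left side of Eq.~\eqref{eq:transient} as $x\to\infty$. At each point there
is thus an $x$ with $A_x>1$. By continuity and compactness it can be chosen
below a common bound $x_0$. Splitting a long geodesic into such segments
and a remainder gives
\begin{equation}
  A_x\ge x/x_0-1-x_0\sup|A| .
\end{equation}
Hence there are $x_*>0$ and $a_0>0$ with $A_{x_*}\ge2a_0x_*$ at every
point.

Set $\beta=x_*^{-1}\int_0^{x_*}A_x\,\dd x$, a smooth function independent
of $\eps$. From
$\Ups\cdot\partial_{\qq}A_x=A(J,\qq+\Ups x)-A(J,\qq)$ we get
$A+\Ups\cdot\partial_{\qq}\beta=A_{x_*}/x_*$. The corrected ratio
$\varrho=\rho+\eps\beta$ therefore obeys
$\varrho'=A_{x_*}/x_*+O(\eps)$, and for small $\eps$
\begin{equation}
  a_0\le\varrho'\le C,\qquad 1/C\le\varrho\le C .
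  \label{eq:monotone}
\end{equation}
In particular the segment lasts at most $C$ in $\tau$.

\subsection{The variational equation}

Write a tangent vector as $(\eps\xi,\bm y)$. It satisfies
\begin{align}
  \xi'&=\partial_JF\,\xi+\eps^{-1}\partial_{\qq}F\,\bm y,\nonumber\\
  \bm y'&=(\partial_J\Ups+\eps\,\partial_J\bm f)\,\xi
          +\partial_{\qq}\bm f\,\bm y .
  \label{eq:variational}
\end{align}
The only large coefficient is $\eps^{-1}\partial_{\qq}F$, which has zero
average. We remove most of it with a regularised primitive. With
$\hat\delta_{\kk}$ from Eq.~\eqref{eq:deltahat}, define
\begin{align}
  \mu_{\kk}&=(\hat\delta_{\kk}^2+\eps)^{-1/2},\qquad
  w=1+\sum_{\kk\ne\bm0}\alpha_{\kk}\mu_{\kk},\\
  B&=\sum_{\kk\ne\bm0}
     \frac{\hat\delta_{\kk}\mu_{\kk}^2}{\Upsilon_r}\,
     (F_{\kk}\otimes\kk)\,e^{\ii\kk\cdot\qq},\\
  S&=\eps^{-1}\partial_{\qq}F-B' .
\end{align}
The series and their derivatives converge uniformly, because
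$\mu_{\kk}\le\eps^{-1/2}$ and $\alpha_{\kk}\le Ce^{-\sigma|\kk|}$. We also
have $1\le w\le C\eps^{-1/2}$.

To estimate $S$ we use
\begin{align}
  (\kk\cdot\qq)'&=\eps^{-1}\Upsilon_r\hat\delta_{\kk}+O(|\kk|),\\
  \eps^{-1}(1-\hat\delta_{\kk}^2\mu_{\kk}^2)&=\mu_{\kk}^2 ,
\end{align}
together with $|\hat\delta_{\kk}\mu_{\kk}^2|\le\mu_{\kk}$ and
$|(\hat\delta_{\kk}\mu_{\kk}^2)'|\le C|\kk|\mu_{\kk}^2$. The terms of $S$
that carry $\eps^{-1}$ combine into
$\sum_{\kk}\ii\mu_{\kk}^2(F_{\kk}\otimes\kk)e^{\ii\kk\cdot\qq}$. The other
terms come from the $O(|\kk|)$ remainder and from differentiating
$\hat\delta_{\kk}\mu_{\kk}^2$ and $F_{\kk}/\Upsilon_r$. By
Eq.~\eqref{eq:alpha},
\begin{align}
  |B|&\le C\sum_{\kk}\alpha_{\kk}^2\mu_{\kk}\le Cw,\\
  |S|&\le C\sum_{\kk}\alpha_{\kk}^2(\mu_{\kk}+\mu_{\kk}^2)\le Cw^2 .
\end{align}

Now put $\zeta=\xi-B\bm y$, so that
$\zeta'=\partial_JF\,\xi+S\bm y-B\bm y'$. Equation~\eqref{eq:variational}
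gives
\begin{equation}
  |\bm y'|\le C(|\zeta|+w|\bm y|),\qquad
  |\zeta'|\le Cw\,(|\zeta|+w|\bm y|).
\end{equation}
The weighted norm $E=|\zeta|/w+|\bm y|$ thus satisfies, almost everywhere,
\begin{equation}
  E'\le\Big(Cw+\frac{|w'|}{w}\Big)E .
  \label{eq:gronwall}
\end{equation}

It remains to integrate the two rates. If $k_\theta=0$ then
$\mu_{\kk}\le1$. Otherwise $\hat\delta_{\kk}$ is monotone with rate at
least $a_0$, by Eq.~\eqref{eq:monotone}. In either case
$\int\mu_{\kk}\,\dd\tau\le C\ell$, and therefore
$\int w\,\dd\tau\le C\ell$.

For the second rate, $w\ge1+\alpha_{\kk}\mu_{\kk}$ for each $\kk$, so
\begin{equation}
  \frac{|w'|}{w}\le\sum_{\kk\ne\bm0}
  \big|[\ln(1+\alpha_{\kk}\mu_{\kk})]'\big| .
\end{equation}
Since $\hat\delta_{\kk}$ is monotone, $\mu_{\kk}$ rises at most once and
falls at most once. The integral of each term is then at most
$2\ln(1+\alpha_{\kk}\max\mu_{\kk})$. If $k_rk_\theta\ge0$ then
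$|\hat\delta_{\kk}|\ge1/C$, and these harmonics contribute at most $C$ in
total. For the others we use $\mu_{\kk}\le\eps^{-1/2}$.

By Eq.~\eqref{eq:gronwall}, $E$ grows by at most the right side of
Eq.~\eqref{eq:product}. Finally, $E$ and the maximum norm of
$(\eps\xi,\bm y)$ agree up to a fixed power of $\eps$, which is absorbed in
the factor $\eps^{-C}$. This proves Eq.~\eqref{eq:product}.
\hfill$\square$

%======================================================================
\begin{thebibliography}{99}

\bibitem{Babak2017}
S.~Babak \emph{et al.}, Phys. Rev. D \textbf{95}, 103012 (2017).

\bibitem{BarackPound2019}
L.~Barack and A.~Pound, Rep. Prog. Phys. \textbf{82}, 016904 (2019),
arXiv:1805.10385.

\bibitem{Mino2003}
Y.~Mino, Phys. Rev. D \textbf{67}, 084027 (2003).

\bibitem{HindererFlanagan2008}
T.~Hinderer and \'E.~\'E. Flanagan, Phys. Rev. D \textbf{78}, 064028 (2008).

\bibitem{vandeMeentWarburton2018}
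M.~van de Meent and N.~Warburton, Class. Quantum Grav. \textbf{35}, 144003
(2018).

\bibitem{FlanaganHinderer2012}
\'E.~\'E. Flanagan and T.~Hinderer, Phys. Rev. Lett. \textbf{109}, 071102
(2012), arXiv:1009.4923.

\bibitem{Berry2016}
C.~P.~L. Berry, R.~H. Cole, P.~Ca\~nizares, and J.~R. Gair, Phys. Rev. D
\textbf{94}, 124042 (2016), arXiv:1608.08951.

\bibitem{Levati2026}
E.~Levati and A.~C\'ardenas-Avenda\~no, \emph{Parameter-estimation bias
induced by transient orbital resonances in extreme-mass-ratio inspirals},
arXiv:2604.26011.

\bibitem{LukesWitzany2021}
G.~Lukes-Gerakopoulos and V.~Witzany, \emph{Non-linear effects in EMRI
dynamics and their imprints on gravitational waves}, arXiv:2103.06724.

\bibitem{Lynch2024}
P.~Lynch, V.~Witzany, M.~van de Meent, and N.~Warburton, \emph{Fast
inspirals and the treatment of orbital resonances}, arXiv:2405.21072.

\bibitem{Canizares2026}
P.~Canizares, \emph{Resonance crossings as entire functions of the Koopman
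operator}, arXiv:2608.21193.

\bibitem{Blanco2026}
Blanco (2026), as described in Ref.~\cite{Canizares2026}.

\bibitem{Koopman1931}
B.~O. Koopman, Proc. Natl. Acad. Sci. USA \textbf{17}, 315 (1931).

\bibitem{Arnold1965}
V.~I. Arnold, Dokl. Akad. Nauk SSSR \textbf{161}, 9 (1965).

\bibitem{Neishtadt2014}
A.~I. Neishtadt, \emph{Averaging, passage through resonances, and capture
into resonance in two-frequency systems}, Russian Math. Surveys
\textbf{69}, 771 (2014).

\bibitem{GaoNeishtadtOkunev}
Y.~Gao, A.~Neishtadt, and A.~Okunev, \emph{On phase at a resonance in
slow-fast Hamiltonian systems}, arXiv:2212.13293.

\bibitem{NeishtadtSu}
A.~Neishtadt and T.~Su, \emph{On asymptotic description of passage through
a resonance in quasi-linear Hamiltonian systems}, arXiv:1209.3397.

\bibitem{Chartier2018}
P.~Chartier, M.~Lemou, F.~M\'ehats, and G.~Vilmart,
\emph{Highly-oscillatory problems with time-dependent vanishing frequency},
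arXiv:1807.07835.

\bibitem{HairerLubichWanner}
E.~Hairer, C.~Lubich, and G.~Wanner, \emph{Geometric Numerical
Integration}, 2nd ed. (Springer, Berlin, 2006), Chap.~XIII.

\bibitem{Levin1982}
D.~Levin, Math. Comp. \textbf{38}, 531 (1982).

\bibitem{ChenSerkhBremer}
S.~Chen, K.~Serkh, and J.~Bremer, \emph{On the adaptive Levin method},
arXiv:2211.13400.

\bibitem{Neishtadt1984}
A.~I. Neishtadt, J. Appl. Math. Mech. \textbf{48}, 133 (1984).

\bibitem{vandeMeent2014}
M.~van de Meent, Phys. Rev. D \textbf{89}, 084033 (2014).

\bibitem{FlanaganHughesRuangsri2014}
\'E.~\'E. Flanagan, S.~A. Hughes, and U.~Ruangsri, Phys. Rev. D
\textbf{89}, 084028 (2014).

\end{thebibliography}

\end{document}
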